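\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\R}{\mathcal{R}}
\newcommand{\mq}{m_{\tilde q}}
\newcommand{\ml}{m_{\tilde\ell}}

\begin{document}

\begin{center}
\Large\bf\boldmath
An analytic limit on $C_9$ in the general MSSM and its implications
for $B\to K^*\mu^+\mu^-$
\unboldmath
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove an upper limit on the one-loop supersymmetric contribution to
$C_9+(1-4\sin^2\theta_W)\,C_{10}$ in the $R$-parity conserving MSSM. It holds for
arbitrary soft terms and CP phases, and to all orders in sfermion and gaugino--higgsino
mixing. The only sparticle masses required are lower limits on the squark, chargino and
charged slepton masses. For squarks above 1~TeV, charginos and sleptons above 100~GeV and
$4\lesssim\tan\beta\lesssim45$, the limit is $0.42$, less than half of the shift favoured
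by the $B\to K^*\mu^+\mu^-$ data. The full shift requires a squark below 600~GeV. For
squark mixing of CKM size, as is typical of the CMSSM and NUHM, the limit at 1~TeV becomes
$0.07$. Combined with the value of $C_{10}$ from $B_s\to\mu^+\mu^-$, these results bound
$C_9$ itself without any scan of the parameter space.
\end{abstract}

\section{Introduction}

The decays $B_s\to\mu^+\mu^-$ and $B\to K^*\mu^+\mu^-$ test different parts of the
$b\to s\ell^+\ell^-$ amplitude. The first now agrees with the Standard Model (SM) at the
10\% level \cite{LHCbBs}. The second favours a shift of about $-0.9$ in the Wilson
coefficient $C_9$ \cite{LHCbKst}, unless hadronic effects are larger than usually assumed
\cite{ACS}. It is therefore important to know how far Supersymmetry (SUSY) can move $C_9$.

Mahmoudi, Neshatpour and Orloff \cite{MNO} confronted constrained SUSY models with these
two decays. Their scan showed that $C_9$ hardly changes in the CMSSM, which they traced to
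the small vector coupling of the $Z$ to muons. The scans were extended to the pMSSM in
\cite{MNV}. General squark mixing has mostly been treated in the mass insertion
approximation \cite{LMSS,AS13,AS14}. The work closest to ours is that of Altmannshofer and
Straub \cite{AS13}. They estimated the leading diagrams separately, including the
logarithmically enhanced wino photon penguin and the wino box, and concluded that $C_9$
stays close to its SM value for viable spectra. Later, Boussejra, Mahmoudi and Uhlrich
\cite{BMU} found points in the mass insertion approximation that do reach the favoured
shift, while their full one-loop scan of 42 parameters gave sizeable shifts for only a few
points. Neither an expansion in the mixing nor a scan can exclude large effects in special
regions of a space with more than a hundred parameters. To our knowledge, no limit valid
throughout this space has been given.

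In this work we derive such a limit. The one-loop diagrams are known
\cite{CMW,GOST,ACFM}. What is new is a set of matrix inequalities that bound their sum for
arbitrary mixing. They show in particular that neither light sneutrinos nor wino--higgsino
mixing can raise the leading logarithm of the chargino loops above that of the pure wino
photon penguin, apart from a CKM-suppressed term, as long as the top Yukawa coupling is
below $\sqrt2\,g$.

Section~2 puts the one-loop contributions in a form suited to the problem, and section~3
collects the measurements. In section~4 we state and prove the limit and compare it with
the data. We conclude in section~5. The appendices contain the loop integrals and the
proofs of two inequalities.

\section{Wilson Coefficients, Inputs and Approximations}
\label{sec:theory}

We use the normalisation of \cite{MNO},
\begin{equation}
{\cal H}_{\rm eff}\supset-\frac{4G_F}{\sqrt2}\,\lambda_t\,\frac{e^2}{16\pi^2}\,
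(\bar s\gamma^\nu P_Lb)\left[C_9\,\bar\mu\gamma_\nu\mu
+C_{10}\,\bar\mu\gamma_\nu\gamma_5\mu\right],\qquad\lambda_t=V_{tb}V_{ts}^*\;,
\end{equation}
and write $\delta C_i=C_i-C_i^{\rm SM}$. The primed coefficients have $P_R$ in place of
$P_L$. We abbreviate $s_W=\sin\theta_W$ and $t_W=\tan\theta_W$, and take $s_W^2=0.231$.

We consider the $R$-parity conserving MSSM with arbitrary soft terms, in the usual
approximations for these coefficients. The matching is done at one loop and at leading
order in the external momenta and masses, and the Yukawa couplings of the first two
generations are set to zero. The top and bottom Yukawa couplings are kept, and we write
$r_t=Y_t/g$ and $r_b=Y_b/g$.

The contributions to $\delta C_{9,10}$ come from $Z$ penguins, photon penguins and boxes.
Every $Z$ penguin obeys $\delta C_9=-(1-4s_W^2)\,\delta C_{10}$, which is the suppression
noted in \cite{MNO,LMSS,AS13}. We use this relation to remove the $Z$ penguins altogether,
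by studying
\begin{equation}
\R\equiv\delta C_9+(1-4s_W^2)\,\delta C_{10}=\delta C_9+0.076\,\delta C_{10}\;.
\label{eq:R}
\end{equation}

\subsection{Couplings}

Let $M_u^2$ and $M_d^2$ be the full $6\times6$ squark mass matrices, and define
\begin{equation}
G_f(\omega)=(\omega+M_f^2)^{-1}\;,\qquad f=u,d\;,
\end{equation}
where $\omega\ge0$ is a squared Euclidean momentum. In each squark space, $\tilde s$ and
$\tilde b$ denote the unit vectors of the squarks that belong to the same $SU(2)$ doublet
superfields as $s_L$ and $b_L$. The sets $\{\tilde s,\tilde b,\tilde t_R\}$ in the up
sector and $\{\tilde s,\tilde b,\tilde b_R\}$ in the down sector are orthonormal.

The quark couplings have the form
${\cal L}=-g\,(X_q)_{ik}\,\tilde f_k^\dagger\,\bar\chi_iP_Lq+{\rm h.c.}$, where $i$ labels
fermion mass eigenstates with masses $m_i\ge0$. We regard $X_q$ as a vector in the product
of the fermion and squark spaces. For charginos,
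\begin{equation}
X_s=w\otimes\tilde s-r_tV_{ts}\,h\otimes\tilde t_R\;,\qquad
X_b=w\otimes\tilde b-r_tV_{tb}\,h\otimes\tilde t_R\;,
\label{eq:Xc}
\end{equation}
where $w$ and $h$ are the orthonormal $\tilde W^+$ and $\tilde H_u^+$ directions. The muon
couples along $w$. For neutralinos,
\begin{equation}
X_s=\xi\otimes\tilde s\;,\qquad X_b=\xi\otimes\tilde b+r_b\,h_0\otimes\tilde b_R\;,
\label{eq:Xn}
\end{equation}
and the left-handed fields $\mu_L$ and $(\mu_R)^c$ couple along $\zeta_L$ and $\zeta_R$.
In the basis $(\tilde B,\tilde W^3,\tilde H_d^0,\tilde H_u^0)$,
\begin{equation}
\begin{aligned}
\xi&=\tfrac1{\sqrt2}\,(t_W/3,-1,0,0)\;,&\qquad h_0&=(0,0,1,0)\;,\\
\zeta_L&=-\tfrac1{\sqrt2}\,(t_W,1,0,0)\;,&\qquad\zeta_R&=(\sqrt2\,t_W,0,0,0)\;.
\end{aligned}
\label{eq:vectors}
\end{equation}
A single unitary matrix takes these four vectors to the mass basis, so their scalar
products do not depend on the mixing. For the gluino, with the colour sum included,
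$X_q=(8g_s^2/3g^2)^{1/2}\,\tilde q$.

\subsection{One-loop contributions}

In the chargino or neutralino mass basis we introduce the diagonal matrices
\begin{equation}
A={\rm diag}\,\frac{\omega}{\omega+m_i^2}\;,\qquad
N={\rm diag}\,\frac{\sqrt\omega\,m_i}{\omega+m_i^2}\;,\qquad N^2=A(1-A)\;.
\end{equation}
The sleptons enter through three numbers $\tau_\nu$, $\tau_L$ and $\tau_R$. They are the
diagonal elements of $\omega(\omega+M^2)^{-1}$ for $\tilde\nu_\mu$, $\tilde\mu_L$ and
$\tilde\mu_R$, where $M^2$ is the full sneutrino or charged slepton mass matrix. All three
lie in $[0,1]$.

As shown in Appendix~\ref{app:loops}, the complete one-loop result is
\begin{equation}
\R=\R_\pm+\R_0+\R_{\tilde q}+\R_H\;.
\label{eq:sum}
\end{equation}
Here $\R_\pm$ contains the chargino boxes and photon emission from a chargino, and $\R_0$
contains the neutralino boxes:
\begin{equation}
\R_\pm=\frac{m_W^2}{\lambda_t}\int_0^\infty\frac{d\omega}{\omega}\,
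X_s^\dagger(K_\pm\otimes G_u)X_b\;,\qquad
\R_0=\frac{m_W^2}{\lambda_t}\int_0^\infty\frac{d\omega}{\omega}\,
X_s^\dagger(K_0\otimes G_d)X_b\;.
\label{eq:Rpm}
\end{equation}
The Hermitian kernels are
\begin{align}
K_\pm&=F(A)-\tau_\nu\,Aww^\dagger A\;,& F(a)&=a^3-\tfrac13a^4\;,\label{eq:Kc}\\
K_0&=-ATA+2NT^*N\;,&
T&=\tau_L\,\zeta_L\zeta_L^\dagger-\rho\,\tau_R\,\zeta_R\zeta_R^\dagger\;,\label{eq:Kn}
\end{align}
with $\rho=(1-2s_W^2)/(2s_W^2)$, and $T^*$ the complex conjugate of $T$ in the mass basis.
Photon emission from a squark of charge $Q_f$ gives
\begin{equation}
\R_{\tilde q}=-\frac{m_W^2}{\lambda_t}\sum_iQ_f\int_0^1dy\,\frac{y^2}{3}\,
(X_s)_i^\dagger\;G_f\Big(\frac{1-y}{y}\,m_i^2\Big)\,(X_b)_i\;,
\label{eq:Rsq}
\end{equation}
where $i$ runs over the charginos, the neutralinos and the gluino. The charged Higgs photon
penguin gives
\begin{equation}
\R_H=\frac{m_t^2\cot^2\beta}{2}\int_0^1dy\;
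\frac{\frac13y^3-\frac29(1-y)^2(2+y)}{y\,M_{H^\pm}^2+(1-y)\,m_t^2}\;.
\label{eq:RH}
\end{equation}

\section{Experimental results}
\label{sec:exp}

LHCb has fitted ${\rm Re}\,C_9$ to the angular observables and the branching fraction of
$B^0\to K^{*0}\mu^+\mu^-$, measured with 8.4~fb$^{-1}$. The results for two sets of
theoretical inputs are \cite{LHCbKst}
\begin{equation}
{\rm Re}\,\delta C_9=-0.93^{+0.18}_{-0.16}\quad({\tt flavio})\;,\qquad
{\rm Re}\,\delta C_9=-0.94\pm0.22\quad({\tt EOS})\;.
\label{eq:C9exp}
\end{equation}
For the leptonic decay, the LHCb Run~3 measurement is \cite{LHCbBs}
\begin{equation}
{\rm BR}(B_s\to\mu^+\mu^-)=\left(3.25^{+0.26+0.13}_{-0.25-0.12}\right)\times10^{-9}\;,
\end{equation}
and the SM prediction is $(3.66\pm0.14)\times10^{-9}$ \cite{BBS}. Their ratio is
$0.888\pm0.086$. In the absence of scalar and primed operators it equals
$|C_{10}/C_{10}^{\rm SM}|^2$, with $C_{10}^{\rm SM}\simeq-4.2$. If $C_{10}$ is also real and
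negative, then at $2\sigma$
\begin{equation}
|\delta C_{10}|<0.7\;.
\label{eq:C10exp}
\end{equation}
These extra assumptions serve only to convert a limit on $\R$ into one on $\delta C_9$. The
limit on $\R$ uses no flavour measurement other than the CKM elements.

\section{Constraints on SUSY}

\subsection{The limit}

Let $\mq$, $m_\chi$ and $\ml$ be lower limits on the masses of all squarks, charginos and
charged sleptons respectively, and assume $M_{H^\pm}\ge m_t$. No limit is needed on the
neutralino, sneutrino or gluino masses.

To describe the flavour mixing, let $d_f$ be the part of $M_f^2\tilde s$ orthogonal to
$\tilde s$. We define
\begin{equation}
\vartheta=\min\left\{\frac12,\;\max_{f=u,d}
\frac{|d_f|}{\tilde s^\dagger M_f^2\tilde s}\right\},\qquad
\eta=\max\left\{1,\;\frac{r_t^2}{2},\;r_b,\;\frac{g_s^2}{3g^2}\right\}.
\end{equation}
Setting $\vartheta=1/2$ covers every flavour structure. With couplings evaluated near the
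TeV scale, $\eta=1$ for approximately $4\lesssim\tan\beta\lesssim45$.

Our main result is that, in the approximations of section~\ref{sec:theory}, every such
spectrum satisfies
\begin{equation}
\boxed{\begin{aligned}
|\R|\le\frac{\eta\,m_W^2}{|\lambda_t|\,\mq^2}\,\Big\{
&(\vartheta+2|V_{ts}|)\big[J(x_\chi)+0.13\big]\\
&+\vartheta\,\big[0.402\,I_1(x_\ell)+\tfrac13\big]\Big\}+\frac{\cot^2\beta}{12}
\end{aligned}}
\label{eq:main}
\end{equation}
where $x_\chi=m_\chi^2/\mq^2$, $x_\ell=\ml^2/\mq^2$, and
\begin{equation}
I_n(x)=\int_0^1\frac{a^{n-1}\,da}{1-(1-x)a}\;,\qquad J=I_2-I_3+\tfrac23I_4\;.
\end{equation}
These functions are elementary, since $I_1=\ln(1/x)/(1-x)$ and
$I_{n+1}=(I_n-1/n)/(1-x)$.

\subsection{Derivation}

We bound the four terms of Eq.~(\ref{eq:sum}) in turn. The momentum integrals all reduce to
\begin{equation}
\int_0^\infty\frac{d\omega}{\omega}\,\frac{a^n}{\omega+\mq^2}
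=\frac{I_n(m^2/\mq^2)}{\mq^2}\;,\qquad a=\frac{\omega}{\omega+m^2}\;,
\label{eq:int}
\end{equation}
as follows by taking $a$ as the integration variable.

\paragraph{Squark propagators.}
For every $\omega\ge0$ and every vector $v$ orthogonal to $\tilde s$,
\begin{equation}
\|G_f\|\le\frac1{\omega+\mq^2}\;,\qquad
|\tilde s^\dagger G_f\,v|\le\frac{\vartheta\,|v|}{\omega+\mq^2}\;.
\label{eq:G}
\end{equation}
The first inequality holds because $0\le G_f\le(\omega+\mq^2)^{-1}$. For the second,
subtract $\frac12(\omega+\mq^2)^{-1}$ times the identity from $G_f$. The matrix element is
unchanged, and the remaining matrix has norm at most $\frac12(\omega+\mq^2)^{-1}$. This is
the classical bound of an off-diagonal element by half the spread of the eigenvalues
\cite{Mirsky}, and it settles the case $\vartheta=1/2$. For the other case, put
$M_{ss}^2=\tilde s^\dagger M_f^2\tilde s$. Applying $G_f$ to
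$(\omega+M_f^2)\tilde s=(\omega+M_{ss}^2)\tilde s+d_f$ gives the exact relation
\begin{equation}
v^\dagger G_f\,\tilde s=-\frac{v^\dagger G_f\,d_f}{\omega+M_{ss}^2}\;,
\end{equation}
whose modulus is at most $|v|\,\|G_f\|\,|d_f|/M_{ss}^2$.

\paragraph{Charginos.}
The eigenvalues of $A$ are at most $a=\omega/(\omega+m_\chi^2)$. We write
$K_{wh}=w^\dagger K_\pm h$, and similarly for the other elements. In
Appendix~\ref{app:char} we prove that, for any chargino mixing and any $\tau_\nu\in[0,1]$,
\begin{equation}
K_{ww}^2+2|K_{wh}|^2\le E(a)^2\;,\qquad\|K_\pm\|\le E(a)\;,\qquad
E(a)=a^2-a^3+\tfrac23a^4\;.
\label{eq:lemC}
\end{equation}
Note that $E(1)=F(1)=2/3$, the value for a pure wino with no box. The box does not increase
it because it interferes destructively with the photon penguin.

From Eq.~(\ref{eq:Xc}),
\begin{equation}
X_s^\dagger(K_\pm\otimes G_u)X_b
=\tilde s^\dagger G_uv_1-r_tV_{ts}^*\;\tilde t_R^\dagger G_uv_2\;,
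\end{equation}
with $v_1=K_{ww}\tilde b-r_tV_{tb}K_{wh}\tilde t_R$ and
$v_2=K_{hw}\tilde b-r_tV_{tb}K_{hh}\tilde t_R$. The vector $v_1$ is orthogonal to
$\tilde s$, and Eq.~(\ref{eq:lemC}) implies
\begin{equation}
|v_1|\le\max(1,r_t/\sqrt2)\,E\le\eta E\;,\qquad
r_t|v_2|\le r_t\max(1,r_t)\,E\le2\eta E\;.
\end{equation}
Eqs.~(\ref{eq:G}) and (\ref{eq:int}) then give
\begin{equation}
|\R_\pm|\le\frac{\eta\,m_W^2}{|\lambda_t|\,\mq^2}\,(\vartheta+2|V_{ts}|)\,J(x_\chi)\;.
\label{eq:b1}
\end{equation}

\paragraph{Neutralino boxes.}
Both $\tau_L$ and $\tau_R$ are at most $\bar\tau=\omega/(\omega+\ml^2)$. In
Appendix~\ref{app:neut} we prove that, for any neutralino masses and mixing,
\begin{equation}
|\xi^\dagger K_0\,\xi|\le0.276\,\bar\tau\;,\qquad
|\xi^\dagger K_0\,h_0|\le0.291\,\bar\tau\;.
\label{eq:lemN}
\end{equation}
By Eq.~(\ref{eq:Xn}), $X_s^\dagger(K_0\otimes G_d)X_b=\tilde s^\dagger G_d\,v$ with
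$v=(\xi^\dagger K_0\xi)\,\tilde b+r_b(\xi^\dagger K_0h_0)\,\tilde b_R$. The two components
add in quadrature, so $|v|\le0.402\,\eta\bar\tau$ and
\begin{equation}
|\R_0|\le\frac{\eta\,m_W^2}{|\lambda_t|\,\mq^2}\;0.402\,\vartheta\,I_1(x_\ell)\;.
\label{eq:b2}
\end{equation}

\paragraph{Photon emission from squarks.}
In Eq.~(\ref{eq:Rsq}) each $(X_b)_i$ is orthogonal to $\tilde s$. We apply
Eq.~(\ref{eq:G}) with $\omega+\mq^2\ge\mq^2$, use $\int_0^1dy\,y^2/3=1/9$, and sum over $i$
with the Cauchy--Schwarz inequality. In units of $m_W^2/(|\lambda_t|\mq^2)$, the charginos
contribute at most
\begin{equation}
\frac2{27}\,(\vartheta+r_t|V_{ts}|)\sqrt{1+r_t^2}
\le0.13\,\eta\,(\vartheta+2|V_{ts}|)\;,
\label{eq:b3}
\end{equation}
where we used $r_t^2\le2\eta$ and $2\sqrt3/27<0.13$. Since $|\xi|^2=0.517$, the neutralinos
and the gluino contribute at most
\begin{equation}
\frac{\vartheta}{27}\left(|\xi|\sqrt{|\xi|^2+r_b^2}+\frac{8g_s^2}{3g^2}\right)
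\le\frac{0.89+8}{27}\,\eta\,\vartheta\le\frac{\eta\,\vartheta}{3}\;.
\label{eq:b4}
\end{equation}

\paragraph{Charged Higgs.}
The denominator in Eq.~(\ref{eq:RH}) is at least $m_t^2$. The two terms in the numerator
have opposite signs, and their integrals are $1/12$ and $-1/6$. Hence
$|\R_H|\le\cot^2\beta/12$. Adding this to Eqs.~(\ref{eq:b1}) and
(\ref{eq:b2})--(\ref{eq:b4}) proves Eq.~(\ref{eq:main}).

\subsection{Implications}

Table~\ref{tab:limits} gives the values of Eq.~(\ref{eq:main}) for several sets of mass
limits. Each entry applies to all spectra at or above the stated masses. The last two rows
show that lighter squarks do not give large effects when the spectrum is compressed.

\begin{table}[t]
\begin{center}
\begin{tabular}{|rrr|cc|cc|c|}\hline
$\mq$ & $m_\chi$ & $\ml$ & $J(x_\chi)$ & $I_1(x_\ell)$ & any mixing &
$\vartheta\le|V_{ts}|$ & attained\\ \hline\hline
 600 & 100 & 100 & 1.803 & 3.686 & 0.90 & 0.15 & 0.34\\
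1000 & 100 & 100 & 2.412 & 4.652 & 0.42 & 0.07 & 0.17\\
1000 & 100 & 500 & 2.412 & 1.848 & 0.33 & 0.07 & 0.17\\
1500 & 100 & 100 & 2.923 & 5.440 & 0.22 & 0.04 & 0.09\\
2000 & 100 & 100 & 3.294 & 6.006 & 0.14 & 0.03 & 0.06\\ \hline
 800 & 300 & 300 & 0.975 & 2.283 & 0.32 & 0.06 & 0.09\\
 600 & 500 & 500 & 0.420 & 1.193 & 0.33 & 0.05 & 0.06\\ \hline
\end{tabular}
\caption{Upper limits on $|\R|$ from Eq.~(\ref{eq:main}), rounded up, for $\eta=1$,
$\tan\beta\ge4$, $m_W=80.37$~GeV and $|\lambda_t|\simeq|V_{ts}|=0.041$. Masses are in GeV.
The last column is the value of Eq.~(\ref{eq:example}), rounded down.\label{tab:limits}}
\end{center}
\end{table}

To see how much room the limit leaves, consider a spectrum in which only the winos, of mass
$m_\chi$, and one squark doublet $(\tilde s+e^{i\phi}\tilde b)/\sqrt2$, of mass $\mq$, are
light. Neglecting the electroweak splitting of the doublet, Eqs.~(\ref{eq:Rpm}) and
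(\ref{eq:Rsq}) give
\begin{equation}
|\R|=\frac{m_W^2\,W(x_\chi)}{2|\lambda_t|\,\mq^2}\;,\qquad
W=I_3-\tfrac13I_4-\tfrac16\,(I_1-3I_2+3I_3-I_4)\;,
\label{eq:example}
\end{equation}
and the phase of $\R$ can be chosen freely through $\phi$. For $x\to0$,
\begin{equation}
W\simeq\tfrac23\ln\tfrac1x-\tfrac{17}{18}\;,\qquad
J\simeq\tfrac23\ln\tfrac1x-\tfrac{13}{18}\;.
\end{equation}
The coefficient of the logarithm in the dominant term $\vartheta J$ is therefore optimal at
$\vartheta=1/2$. In the first five rows of the table, the limit is within a factor of three
of the true maximum.

We now turn to the data, taking $\eta=1$, $\tan\beta\ge4$ and $m_\chi=\ml=100$~GeV. If all
squarks are above 1~TeV, then for any flavour structure
\begin{equation}
|\delta C_9+0.076\,\delta C_{10}|\le0.42\;.
\label{eq:1TeV}
\end{equation}
For $\delta C_{10}=0$, as in the fits of Eq.~(\ref{eq:C9exp}), the two central values lie
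beyond this limit by 2.8 and 2.4 times their quoted errors. With Eq.~(\ref{eq:C10exp}) we
obtain $|\delta C_9|<0.48$. Without that input, reaching $\delta C_9=-0.93$ would need
${\rm Re}\,\delta C_{10}>6.7$, which reverses the sign of ${\rm Re}\,C_{10}$.

The first row of the table shows that $|\R|>0.90$ requires a squark lighter than 600~GeV.
This gives a simple test of large shifts found with mass insertions, such as those in
\cite{BMU}. The relevant mass is the lowest eigenvalue once the insertions are included,
and it can be far below the average squark mass.

In the CMSSM and NUHM, the vectors $d_f$ are generated by CKM mixing, and $\vartheta$ is
typically of order $|V_{ts}|$. For any spectrum with $\vartheta\le|V_{ts}|$, the right-hand
side of Eq.~(\ref{eq:1TeV}) becomes $0.07$. Eq.~(\ref{eq:C10exp}) then gives
$|\delta C_9|<0.13$, about 3\% of the SM value. The small spread of $C_9$ seen in the scan
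of \cite{MNO} thus becomes an inequality, which needs no unification conditions.

The same proof bounds $\R'=C_9'+(1-4s_W^2)\,C_{10}'$. Charginos and $H^\pm$ do not couple to
$s_R$ when $Y_s=0$. In the neutralino terms, $\xi$ is replaced by
$\xi'=(\sqrt2\,t_W/3,0,0,0)$, and $\vartheta$ by the analogous quantity $\vartheta'$ for
$\tilde s_R$. Eqs.~(\ref{eq:offdiag}) and (\ref{eq:norm}) below replace the two constants
in Eq.~(\ref{eq:lemN}) by $0.0468$ and $0.1044$, so that
\begin{equation}
|\R'|\le\frac{\eta\,m_W^2}{|\lambda_t|\,\mq^2}\;\vartheta'\,
\big[0.115\,I_1(x_\ell)+\tfrac13\big]\;.
\end{equation}
This is below $0.07$ for $\mq=1$~TeV, $\ml=100$~GeV and $\eta=1$.

\section{Conclusions}

We have obtained a closed-form limit on $\delta C_9+(1-4s_W^2)\,\delta C_{10}$ for
arbitrary soft terms in the $R$-parity conserving MSSM. It replaces the evidence from scans
and mass insertion estimates by an inequality that no choice of mixings or phases can
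evade. For charginos and sleptons above 100~GeV and $4\lesssim\tan\beta\lesssim45$, squarks
above 1~TeV can supply less than half of the shift favoured by $B\to K^*\mu^+\mu^-$, and
squarks above 1.5~TeV less than a quarter.

The limit is a statement about the one-loop matching. It does not include two-loop effects,
such as the mixing of SUSY-induced four-quark operators into $C_9$. Our comparison with the
data is not a global fit, and a simultaneous shift in $C_7$ or larger hadronic effects would
change Eq.~(\ref{eq:C9exp}). On the other hand, we have not used $B_s$ mixing,
$B\to X_s\gamma$ or vacuum stability, which can only reduce the allowed range. If a
short-distance shift $\delta C_9\simeq-0.9$ is established, it will point either to
squarks well below 1~TeV or to physics beyond the $R$-parity conserving MSSM.

\appendix

\section{Loop integrals}
\label{app:loops}

The diagrams have been computed before \cite{CMW,GOST,ACFM}. We rederive them because their
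relative signs matter for our argument.

\paragraph{Photon penguins.}
Consider a fermion $\psi$ and a scalar $\phi$ with
${\cal L}=-gX_q\,\phi^\dagger\bar\psi P_Lq+{\rm h.c.}$ and $Q_\psi+Q_\phi=-1/3$. Let
$\alpha_{1,2}$ be the Feynman parameters of the two propagators next to the photon, and $y$
the total parameter of the scalar lines. Put
\begin{equation}
\Delta=\Delta_0-\alpha_1\alpha_2q^2\;,\qquad\Delta_0=y\,m_\phi^2+(1-y)\,m_\psi^2\;.
\end{equation}
For massless external quarks and $D_\nu=\partial_\nu-ieQA_\nu$, the coefficient of
$(\bar s\gamma^\nu P_Lb)A_\nu$ in the effective Lagrangian is
$eg^2X_s^*X_b\,(Q_\phi\Gamma_\phi+Q_\psi\Gamma_\psi)/16\pi^2$. Up to constants,
\begin{equation}
\Gamma_\phi=-\int d\alpha_1d\alpha_2\,\ln\Delta\;,\qquad
\Gamma_\psi=\int d\alpha_1d\alpha_2
\left[\frac{m_\psi^2+\alpha_1\alpha_2q^2}{\Delta}-\ln\Delta\right].
\end{equation}
The terms at $q^2=0$ cancel against the self-energies by the Ward identity. At order $q^2$,
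the integral of $\alpha_1\alpha_2$ at fixed $y$ is $y^3/6$ in $\Gamma_\phi$ and $(1-y)^3/6$
in $\Gamma_\psi$. Thus
\begin{align}
\Gamma_\phi&=q^2\int_0^1dy\,\frac{y^3}{6\Delta_0}\;,\\
\Gamma_\psi&=q^2\int_0^1dy\,\frac{(1-y)^3}{6}
\left[\frac2{\Delta_0}+\frac{m_\psi^2}{\Delta_0^2}\right]
=q^2\int_0^1dy\,\frac{(1-y)^2(2+y)}{6\Delta_0}\;.
\end{align}
In the last step we integrated by parts, using
$m_\psi^2/\Delta_0^2=\partial_y(y/\Delta_0)$. The equation of motion
$q^2A_\nu=-e\,\bar\mu\gamma_\nu\mu$ now gives $\delta C_{10}=0$ and
\begin{equation}
\delta C_9=-\frac{m_W^2}{\lambda_t}\,X_s^*X_b\int_0^1dy\,
\frac{Q_\psi(1-y)^2(2+y)+Q_\phi\,y^3}{3\Delta_0}\;.
\label{eq:photon}
\end{equation}
The $Q_\phi$ term is Eq.~(\ref{eq:Rsq}). For a chargino $Q_\psi=-1$, and we substitute
$\omega=m_\psi^2(1-y)/y$. Then $a=\omega/(\omega+m_\psi^2)=1-y$ and
$|dy|/\Delta_0=a\,d\omega/[\omega(\omega+m_\phi^2)]$, which gives the term $F(A)$ in
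Eq.~(\ref{eq:Kc}). For the top and $H^-$ we have $Q_\psi=2/3$, $Q_\phi=-1$ and
$X_s^*X_b=\lambda_tm_t^2\cot^2\beta/(2m_W^2)$, which gives Eq.~(\ref{eq:RH}).

\paragraph{Boxes.}
Let a left-handed muon couple to $\chi_i$ and a slepton with strength $g\zeta_i$. At zero
external momenta, the direct box has numerator
$\frac14k^2(\bar\mu\gamma^\nu P_Lb)(\bar s\gamma_\nu P_L\mu)$. For neutralinos there is also
a crossed box, with numerator $m_im_j(\bar sP_R\mu^c)(\overline{\mu^c}P_Lb)$. Fierz
identities turn these into $\frac14k^2O_L$ and $\frac12m_im_jO_L$, where
$O_L=(\bar s\gamma^\nu P_Lb)(\bar\mu\gamma_\nu P_L\mu)$. After Wick rotation, a squark of
mass $m$ and a slepton of mass $m'$ give ${\cal L}_{\rm eff}=g^4{\cal B}\,O_L/64\pi^2$, with
\begin{equation}
{\cal B}=-\sum_{ij}\int_0^\infty\omega\,d\omega\;
\frac{(X_s)_j^*\left[\omega\,\zeta_j\zeta_i^*-2m_im_j\,\zeta_j^*\zeta_i\right](X_b)_i}
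{(\omega+m_i^2)(\omega+m_j^2)(\omega+m^2)(\omega+m'^2)}\;.
\end{equation}
The second term is absent for charginos. Hence
$\delta C_9=-\delta C_{10}=m_W^2{\cal B}/(4s_W^2\lambda_t)$, and the contribution to $\R$ is
$m_W^2{\cal B}/\lambda_t$.

The same calculation applies to the left-handed field $(\mu_R)^c$, whose current is
$-\bar\mu\gamma_\nu P_R\mu$. In that case
$\delta C_9=\delta C_{10}=-m_W^2{\cal B}/(4s_W^2\lambda_t)$, and the contribution to $\R$ is
$-\rho\,m_W^2{\cal B}/\lambda_t$. Summing over the sfermion eigenstates gives the box terms
of Eqs.~(\ref{eq:Kc}) and (\ref{eq:Kn}). Higgs boxes vanish for $Y_\mu=0$.

As checks, Eq.~(\ref{eq:RH}) gives $-\cot^2\beta/24$ at $M_{H^\pm}=m_t$, in agreement with
Eq.~(15) of \cite{AS13}. At first order in the mass insertion, the gluino penguin
reproduces $C_9$ in Eq.~(31) of \cite{LMSS}, and the wino box at equal masses reproduces
Eq.~(27) of that paper.

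\section{The chargino kernel}
\label{app:char}

Write $F(u)=u\,\varphi(u)$ with $\varphi(u)=u^2-u^3/3$. Both $\varphi$ and $F$ are
non-negative and increasing on $[0,1]$. We first show that, for $0\le u\le a\le1$,
\begin{equation}
F(u)\le E(a)\;,\qquad u\,[a-\varphi(u)]\le E(a)\;.
\label{eq:scalar}
\end{equation}
The first inequality follows from $E(a)-F(a)=a^2(1-a)^2$. For the second, put $u=\theta a$,
so that
\begin{equation}
E(a)-u\,[a-\varphi(u)]
=a^2\left[(1-\theta)-(1-\theta^3)\,a+\tfrac13(2-\theta^4)\,a^2\right].
\end{equation}
The bracket is a quadratic in $a$ with positive leading coefficient and discriminant
\begin{equation}
(1-\theta)\left[\theta+\theta^2(1-\theta)+\tfrac13\theta^4-\theta^5-\tfrac53\right]
\le(1-\theta)\left[1+\tfrac14+\tfrac13-\tfrac53\right]\le0\;.
\end{equation}
This proves Eq.~(\ref{eq:scalar}).

Since $0\le\tau_\nu ww^\dagger\le1$, we have $F(A)-A^2\le K_\pm\le F(A)$. By
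Eq.~(\ref{eq:scalar}), the upper matrix is at most $E(a)$ and the lower one is at least
$-E(a)$. Hence $\|K_\pm\|\le E(a)$.

Next, let $a_1\ge a_2$ be the eigenvalues of $A$, and let $c_i=|w_i|^2$, so that
$c_1+c_2=1$. Put $\sigma=\tau_\nu\,w^\dagger Aw$, which lies in $[0,a]$. Then
$K_\pm w=Dw$, where $D=F(A)-\sigma A$ is diagonal with entries
$D_i=a_i[\varphi(a_i)-\sigma]$. It follows that $K_{ww}=c_1D_1+c_2D_2$ and
$|K_{wh}|^2=|Dw|^2-K_{ww}^2=c_1c_2(D_1-D_2)^2$. Therefore
\begin{equation}
K_{ww}^2+2|K_{wh}|^2=D_1^2+D_2^2-(c_2D_1+c_1D_2)^2\;.
\label{eq:identity}
\end{equation}

If $D_1D_2\ge0$, the last square is at least $\min_iD_i^2$, so the right-hand side is at
most $\max_iD_i^2$. Since $-a_i[a-\varphi(a_i)]\le D_i\le F(a_i)$, Eq.~(\ref{eq:scalar})
bounds this by $E(a)^2$.

If $D_1D_2<0$, then $\varphi(a_2)<\sigma<\varphi(a_1)$ and
\begin{equation}
|D_1|+|D_2|\le a\,[\varphi(a_1)-\varphi(a_2)]\le F(a)\le E(a)\;.
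\end{equation}
The right-hand side of Eq.~(\ref{eq:identity}) is again at most $E(a)^2$, which completes
the proof of Eq.~(\ref{eq:lemC}).

\section{The neutralino kernel}
\label{app:neut}

From Eq.~(\ref{eq:vectors}), with $t_W^2=0.3004$, we have $|\xi|^2=0.5167$ and
\begin{equation}
\begin{aligned}
B_L&\equiv|\zeta_L|^2=\tfrac12(1+t_W^2)=0.6502\;,&\quad
S_L&\equiv|\zeta_L^\dagger\xi|^2=0.2024\;,\\
B_R&\equiv\rho\,|\zeta_R|^2=1-t_W^2=0.6996\;,&\quad
S_R&\equiv\rho\,|\zeta_R^\dagger\xi|^2=0.0117\;.
\end{aligned}
\end{equation}
The matrix $T$ is a difference of two positive matrices, so
$\|T\|\le\bar\tau\max(B_L,B_R)=\bar\tau B_R$. The only property of the neutralino spectrum
that we use is
\begin{equation}
\left(A-\tfrac12\right)^2+N^2=\tfrac14\;.
\label{eq:circle}
\end{equation}

For the diagonal element, let $p=|(A-\frac12)\xi|$. Then $|N\xi|^2=\frac14|\xi|^2-p^2$, and
for any vector $\zeta$,
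\begin{equation}
|\zeta^\dagger A\xi|\le\tfrac12|\zeta^\dagger\xi|+|\zeta|\,p\;,\qquad
|\zeta^TN\xi|\le|\zeta|\,|N\xi|\;.
\end{equation}
We insert these in
\begin{equation}
-\xi^\dagger K_0\xi=\tau_L\left(|\zeta_L^\dagger A\xi|^2-2|\zeta_L^TN\xi|^2\right)
-\rho\,\tau_R\left(|\zeta_R^\dagger A\xi|^2-2|\zeta_R^TN\xi|^2\right).
\end{equation}
Dropping the two negative terms and maximising over $p$ gives
\begin{align}
-\xi^\dagger K_0\xi&\le\bar\tau\left[\left(\tfrac12\sqrt{S_L}+\sqrt{B_L}\,p\right)^2
+2B_R\left(\tfrac14|\xi|^2-p^2\right)\right]\nonumber\\
&\le\bar\tau\,\frac{B_R}{2}\left[|\xi|^2+\frac{S_L}{2B_R-B_L}\right]\le0.276\,\bar\tau\;.
\end{align}
Exchanging $L$ and $R$ gives $\xi^\dagger K_0\xi\le0.175\,\bar\tau$.

For the off-diagonal element, $Th_0=0$ implies
$h_0^\dagger AT=h_0^\dagger(A-\frac12)T$. The Cauchy--Schwarz inequality and
Eq.~(\ref{eq:circle}) then give
\begin{align}
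|h_0^\dagger K_0\xi|
&\le\|T\|\left(|(A-\tfrac12)h_0|\,|A\xi|+2\,|Nh_0|\,|N\xi|\right)\nonumber\\
&\le\tfrac12\|T\|\left[\xi^\dagger(4A-3A^2)\,\xi\right]^{1/2}
\le\frac{\bar\tau B_R\,|\xi|}{\sqrt3}\;,
\label{eq:offdiag}
\end{align}
because $4u-3u^2\le4/3$. The last expression is at most $0.291\,\bar\tau$, which completes
the proof of Eq.~(\ref{eq:lemN}).

Eq.~(\ref{eq:offdiag}) holds equally with $\xi'$ in place of $\xi$. For the diagonal element
in the primed case it is enough to use $A^2+2N^2=2A-A^2\le1$, which gives
\begin{equation}
|\xi'^\dagger K_0\,\xi'|\le\bar\tau B_R\,|\xi'|^2\;.
\label{eq:norm}
\end{equation}

\end{document}
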